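\documentclass[12pt]{article}
\title{{\bf Rational Hypergeometric Functions\\ and the Poles of the Gamma Function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Cattani, Dickenstein and Sturmfels proved that an unbalanced spanning
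circuit keeps the $A$-discriminant out of the denominator of every
rational $A$-hypergeometric function. We give a short elementary proof.
The coefficients of the denominator form a linear recurrence for a product
of reciprocal Gamma functions, and the zeros of this product force the
circuit to be balanced. We also give direct proofs of their results on
Cayley configurations and on dimension at most three, and we verify their
conjecture for all toric varieties of odd dimension.
\end{abstract}

\section{Introduction}

What does a rational solution reveal about a system of hypergeometric
equations? Cattani, Dickenstein and Sturmfels \cite{rhf} studied this
question for the systems of Gel'fand, Kapranov and Zelevinsky \cite{gkz89},
and found strong restrictions on the underlying point configuration.
We give simpler proofs of the two main theorems of their paper.

As in \cite{rhf}, let $A=(a_{ij})$ be an integer $d\times s$-matrix of rank
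$d$, with distinct columns $a_1,\dots,a_s$, whose row span contains
$\one=(1,\dots,1)$.

\begin{definition}
A function $f(x_1,\dots,x_s)$ is {\it $A$-hypergeometric of degree
$\beta\in\C^d$} if $\sum_j a_{ij}x_j\partial_j f=\beta_i f$ for
$i=1,\dots,d$, and the derivative $\partial^u f$, for $u\in\N^s$, depends
only on $Au$.
\end{definition}

In that case $\partial^uf$ is $A$-hypergeometric of degree $\beta-Au$.

Let $L\subset\C^s$ be the kernel of $A$. It consists of those $x$ for which
$\sum_j x_jt^{a_j}$ has a singular zero at $t=\one$. The torus $(\C^*)^d$
acts on $\C^s$ by $t\cdot x=(t^{a_1}x_1,\dots,t^{a_s}x_s)$, and the
irreducible variety
$$
\nabla_A\ =\ \overline{\{\,t\cdot y\ :\ t\in(\C^*)^d,\ y\in L\,\}}
$$
is the cone over the projective dual of the toric variety $X_A$. The
{\it $A$-discriminant} $D=D_A$ is the irreducible equation of $\nabla_A$ if
this is a hypersurface, and is $1$ otherwise. One calls $A$
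{\it gkz-rational} if $D_A$ is not a monomial and divides the reduced
denominator of a rational $A$-hypergeometric function. The standard example
is a product of two simplices of equal dimension, with the function
$1/\det(x_{ij})$. Gkz-rationality depends only on the row span of $A$.
Configurations with the same row span, up to relabeling, are
{\it affinely isomorphic}.

A {\it circuit} is a minimal linearly dependent set $\{a_j:j\in Z\}$ of
columns. Up to sign, there is one primitive vector $b\in L\cap\Z^s$ with
support $Z$. The vector $b$ and the circuit are {\it balanced} if, for each
$\ell\geq1$, the integers $\ell$ and $-\ell$ occur equally often in $b$. The
circuit is {\it spanning} if it lies in no proper face of ${\rm conv}(A)$.
The first main result of \cite{rhf} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{rhf}}]\label{main}
A configuration with an unbalanced spanning circuit is not gkz-rational.
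\end{theorem}

The proof in \cite{rhf} first treats a single circuit, using the singular
locus of the hypergeometric system and the canonical series of
\cite[\S3.4]{sst}. It then deletes the other points one at a time. To keep
track of the pole, it uses the factorization of the principal
$A$-determinant and of its initial forms \cite[Chapter 10]{gkzbook}, and a
lemma on Taylor coefficients which rests on the flatness of completions. The
extension in codimension two given in \cite[Theorem 3.3]{planar} also
proceeds by deletion. We know of no other proof of Theorem \ref{main}.

Our proof, in Sections 2 and 3, needs none of these tools. If $f=P/Q$, we
differentiate $Qf=P$ until the right-hand side vanishes. This gives a linear
recurrence for $1/\prod_j\Gamma(v_j+1)$, whose coefficients are those of $Q$.
We restrict it to a line parallel to $b$ and compare the zeros at the two
ends of that line.

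The closest earlier argument is due to Matusevich and appears in
\cite[\S4]{rhf}. She excludes certain octahedra by evaluating a recurrence
for the coefficients of an explicit series at a non-integral point. The idea
of detecting balance by counting zeros modulo $\Z$ comes from
\cite[\S2]{rhf}, and the Gamma product is the coefficient of the
$\Gamma$-series of \cite{gkz89}. Our contribution is to obtain the recurrence
for every $A$ without series, and to pass from it to any spanning circuit in
one step.

To state the second theorem, let $r\geq1$ and let
$A_0,\dots,A_r\subset\Z^r$ be finite sets. Their {\it Cayley configuration} is
\begin{equation}\label{cayley}
A\ =\ \bigcup_{i=0}^r\ \{e_i\}\times A_i\ \subset\ \Z^{r+1}\times\Z^r ,
\end{equation}
where the $e_i$ are the unit vectors. Let $V_i\subset\C^r$ be the span of
$A_i-A_i$. The configuration is {\it essential} if
$\dim\sum_{i\in I}V_i\geq|I|$ for all proper subsets $I$ of $\{0,\dots,r\}$.

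\begin{conjecture}[{\cite[Conjecture 1.3]{rhf}}]\label{conj}
Up to affine isomorphism, the gkz-rational configurations are exactly the
essential Cayley configurations.
\end{conjecture}

This is known for $s-d=1$ and for $d\leq4$ by \cite{rhf}, and for $s-d=2$ by
work of Cattani, Dickenstein and Rodr\'{\i}guez Villegas \cite{cdrv}.

\begin{theorem}\label{second}
Every essential Cayley configuration is gkz-rational. The converse holds, up
to affine isomorphism, if $d\leq4$ or if $d$ is even.
\end{theorem}

This is the second main result of \cite{rhf}, Theorem 1.5 there, together
with the case of even $d\geq6$, which we have not found in the literature.
The converse is proved in Section 4. One computation with a Hessian replaces
the classification of point sets in the plane and in $3$-space, and the
separate treatment of the exceptional ones. The first assertion is proved in
Section 5.

\section{Circuits}

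All that we need about circuits is a fact in one complex variable. Recall
that $1/\Gamma(z+1)$ is entire, with simple zeros at the negative integers
and no other zeros.

\begin{lemma}\label{gamma}
Let $b,c\in\Z^s$, where $b$ has support $Z$, and put
\begin{equation}\label{defgamma}
\gamma(\tau)\ =\ \prod_{j\in Z}\frac1{\Gamma(b_j\tau+c_j+1)} .
\end{equation}
If the translates $\gamma(\tau-n)$, $n\in\Z$, are linearly dependent over
$\C$, then $b$ is balanced.
\end{lemma}

\begin{proof}
Solve a linear relation for its first term and for its last term. This shows
that, for some $N$, the function $\gamma(\tau)$ is a linear combination of
$\gamma(\tau-1),\dots,\gamma(\tau-N)$, and also of
$\gamma(\tau+1),\dots,\gamma(\tau+N)$. So if $\gamma$ vanishes to order at
least $k$ at $N$ consecutive points of a coset of $\Z$, it does so on the
whole coset.

Consider the coset $1/\ell+\Z$, where $\ell\geq1$ is an integer. On it,
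$b_j\tau$ is an integer exactly when $\ell$ divides $b_j$. Hence the order of
vanishing of $\gamma$ is
$$
\#\{j:\ b_j>0,\ \ell\mid b_j\}\ \ \hbox{for }\tau\ll0,
\qquad
\#\{j:\ b_j<0,\ \ell\mid b_j\}\ \ \hbox{for }\tau\gg0 .
$$
By the first paragraph these two numbers agree. If $b$ were unbalanced, they
would differ for the largest $\ell$ such that $\ell$ and $-\ell$ do not occur
equally often in $b$.
\end{proof}

\begin{example}
For $b=(1,1,-1,-1)$ and $c=(-1,-1,0,0)$ we get the periodic function
$\gamma(\tau)=\sin^2(\pi\tau)/\pi^2$. For $b=(1,-2,1)$ and $c=0$, the
function $\gamma$ vanishes at $\frac12,\frac32,\dots$ but not at $-\frac12$,
so its translates are independent.
\end{example}

\section{The General Case}

In this section we prove Theorem \ref{main}. The only property of the
discriminant that we use is the classical description of its tangent
hyperplanes; compare \cite{kapranov}.

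\begin{lemma}\label{tangent}
We have $\nabla_A\neq\C^s$. If $\nabla_A$ is a hypersurface and $y\in L$ is
generic, then
\begin{equation}\label{tanspace}
L+\diag(y)A^T\C^d\ =\ \{x\in\C^s:\ x_1+\cdots+x_s=0\}
\end{equation}
and $\,\partial_1D(y)=\cdots=\partial_sD(y)\neq0$.
\end{lemma}

\begin{proof}
The map $(t,y)\mapsto t\cdot y$ sends a generic point to a smooth point of
$\nabla_A$, and its differential there is onto the tangent space. By
equivariance we may take $t=\one$. The image of the differential is then the
left side of (\ref{tanspace}). It lies in the right side, because $\one$ is
orthogonal to $L$ and $Ay=0$. Thus $\dim\nabla_A\leq s-1$, and in case of
equality both sides are the tangent hyperplane at $y$.
\end{proof}

For the rest of this section and the next, suppose that $A$ is gkz-rational.
Let $f=P/Q$ be $A$-hypergeometric of degree $\beta$, with $P,Q$ coprime and
$D\mid Q$. By Lemma \ref{tangent}, $D$ divides no $\partial_jD$. Therefore
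{\it every derivative $\partial^uf$ has a pole along $\nabla_A$.}

For $E=\sum_ja_{ij}x_j\partial_j$, the equation $Ef=\beta_if$ shows that $Q$
divides $EQ$, so $EQ$ is a constant multiple of $Q$. Hence
$Q=\sum_uQ_ux^u$ is {\it $A$-homogeneous}: the vector $Au$ takes a single
value $\deg Q\in\Z^d$ on its exponents. The same holds for $P$, and
$\beta=\deg P-\deg Q$.

We write $[z]_n=z(z-1)\cdots(z-n+1)$, and $[v]_u=\prod_j[v_j]_{u_j}$ for
vectors.

\begin{prop}\label{identity}
The polynomial $\,q(v)=\sum_uQ_u[v]_u\,$ vanishes on the affine space
$\Lambda=\{v\in\C^s:Av=\deg P\}$.
\end{prop}

For $f=1/\det(x_{ij})$, this says that a matrix with zero row and column sums
is singular.

\begin{proof}
Let $M$ be an integer exceeding the total degrees of $P$ and $Q$. Put
$m=(M,\dots,M)$, and consider the commuting operators
$\vartheta_j=x_j\partial_j+M$. For each exponent $u$ of $Q$ we have the
operator identity
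$$
\partial^m x^u\ =\ [\vartheta]_u\,\partial^{m-u},
$$
since both sides send $x^w$ to $[w+u]_m\,x^{w+u-m}$. As $f$ is
hypergeometric, the function $g=\partial^{m-u}f$ is the same for all these
$u$. Therefore
$$
0\ =\ \partial^mP\ =\ \partial^m(Qf)\ =\ q(\vartheta)\,g .
$$
Moreover $g$ has degree $\deg P-Am$, so $(A\vartheta-\deg P)\,g=0$.

Use the equations $Av=\deg P$ to eliminate $d$ variables from $q$. We obtain
a polynomial $p$ with $p(\vartheta)g=0$, in $s-d$ variables which are
coordinates on both $\Lambda$ and $L$. We must show that $p=0$. Suppose not,
and let $p_\rho$ be its homogeneous part of top degree $\rho$. Write
$g=hD^{-k}$, where $k\geq1$ and $h$ has neither a zero nor a pole along
$\nabla_A$. Up to terms with a pole of lower order, $p(\vartheta)g$ equals
$$
[-k]_\rho\cdot h\cdot p_\rho(x_1\partial_1D,\dots,x_s\partial_sD)\cdot
D^{-k-\rho}.
$$
So $p_\rho(x_1\partial_1D,\dots,x_s\partial_sD)$ vanishes on $\nabla_A$. By
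Lemma \ref{tangent}, $p_\rho(y)=0$ for generic $y\in L$. This gives
$p_\rho=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ index a spanning circuit, with primitive relation $b$. We show that
$b$ is balanced.

First we adjust $\beta$. The vector $\sum_{j\in Z}a_j$ lies on no proper face
of the cone spanned by $A$, so it is a combination of all the columns with
positive rational coefficients. Hence some $y\in L\cap\Z^s$ has $y_j>0$ for
all $j\notin Z$. Write $\beta=\deg P-\deg Q=Ac$ with $c\in\Z^s$, and add a
multiple of $y$ to $c$ so that $c_j\geq0$ for $j\notin Z$. Replacing $f$ by
$\prod_{j\notin Z}\partial_j^{c_j}f$, we may assume that $\beta=Ac$ with
$c_j=0$ for all $j\notin Z$.

Put $G(v)=\prod_{j=1}^s1/\Gamma(v_j+1)$. Since $[v]_u\,G(v)=G(v-u)$,
Proposition \ref{identity} gives
\begin{equation}\label{recurrence}
\sum_uQ_u\,G(v-u)\ =\ 0\qquad\hbox{for all }v\in\Lambda .
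\end{equation}
Choose an exponent $w$ of $Q$ which minimizes $\sum_{j\notin Z}w_j$, and take
$v=w+c+\tau b$ with $\tau\in\C$. This point lies in $\Lambda$.

If $u_j>w_j$ for some $j\notin Z$, then $v_j-u_j$ is a negative integer and
$G(v-u)=0$. By the choice of $w$, each remaining exponent $u$ of $Q$ agrees
with $w$ outside $Z$. Then $u-w$ is an integer relation supported in $Z$, so
$u=w+nb$ with $n\in\Z$. With $\gamma$ as in (\ref{defgamma}), equation
(\ref{recurrence}) becomes
$$
\sum_nQ_{w+nb}\,\gamma(\tau-n)\ =\ 0 .
$$
Since $Q_w\neq0$, Lemma \ref{gamma} shows that $b$ is balanced.
\end{proof}

\section{Low dimensions and odd dimensions}

We now prove the converse in Theorem \ref{second}. A single point has
$D_A=x_1$, so our gkz-rational configuration has $d\geq2$. After an affine
isomorphism, $a_j=(1,\alpha_j)$ with $\alpha_j\in\Z^{d-1}$. For $y\in L$, the
function $z\mapsto\sum_jy_j\exp(\alpha_j\cdot z)$ has a critical point at the
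origin, with Hessian matrix
$$
H(y)\ =\ \sum_{j=1}^sy_j\,\alpha_j\alpha_j^T .
$$
The form $\det H$ on $L$, of degree $d-1$, is the {\it cuspidal form} of
Forsg{\aa}rd \cite{forsgard}. We compare it with the leading coefficient of
$f$ along its pole. The method is the classical transport equation for
singular solutions of linear differential equations, as in \cite{hadamard}.

\begin{prop}\label{square}
If $A$ is gkz-rational, then $\det H$ is the square of a non-zero polynomial
on $L$. In particular, $d$ is odd.
\end{prop}

\begin{proof}
For $y\in L$, the matrix $A\diag(y)A^T$ is $H(y)$ bordered by a zero row and
a zero column. For generic $y$ it has rank $d-1$, as we see by applying $A$
to (\ref{tanspace}). So $H(y)$ is invertible.

For $x\in\C^s$ near a generic point of $L$, the implicit function theorem
gives a unique critical point $z(x)$ of $\sum_jx_j\exp(\alpha_j\cdot z)$ near
the origin. The critical value $\phi(x)$ satisfies
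$\partial_j\phi=\exp(\alpha_j\cdot z(x))$. At points $y\in L$ we have $z=0$
and $\partial_iz=-H(y)^{-1}\alpha_i$, whence
\begin{equation}\label{phi}
\phi=0,\qquad\partial_j\phi=1,\qquad
\partial_i\partial_j\phi=-\alpha_i^TH(y)^{-1}\alpha_j .
\end{equation}
The zeros of $\phi$ lie on $\nabla_A$. Thus $D=\psi\phi$ with $\psi$
holomorphic, and $\psi=\partial_1D\neq0$ on $L$ near our point.

Write $f=hD^{-k}$ with $k\geq1$, where $h$ is a quotient of $A$-homogeneous
polynomials prime to $D$. Neither of these vanishes identically on $L$, for
by homogeneity it would then vanish on $\nabla_A$. Therefore $f=g\phi^{-k}$,
where $g=h\psi^{-k}$ is holomorphic near our generic point, and the
restriction of $g$ to $L$ is a non-zero {\it rational} function.

For $u\in\N^s$ with coordinate sum $\rho\geq1$, the product rule gives
$$
\partial^uf\ =\ [-k]_\rho\;g\,(\grad\phi)^u\,\phi^{-k-\rho}
\ +\ [-k]_{\rho-1}\;T_u\,\phi^{-k-\rho+1},
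$$
where $T_u$ is holomorphic. Its value on $L$ comes from the terms in which
one derivative falls on $g$, or two fall on the same copy of $\phi$:
$$
T_u\ =\ \sum_ju_j\,\partial_jg\ +\ \frac g2\,\Bigl(\,\sum_{i,j}u_iu_j\,
\partial_i\partial_j\phi\ -\ \sum_ju_j\,\partial_j^2\phi\Bigr).
$$
Now $\partial^uf$, $\rho$ and $(\grad\phi)^u$ depend only on $Au$, and hence
so does $T_u$. By (\ref{phi}), so does the double sum. Write a non-zero
$b\in L\cap\Z^s$ as $u-u'$ with $u,u'\in\N^s$, and put
$\partial_b=\sum_jb_j\partial_j$. On $L$, the equation $T_u=T_{u'}$ reads
$$
-2\,\frac{\partial_bg}{g}\ =\ \sum_jb_j\,\alpha_j^TH(y)^{-1}\alpha_j
\ =\ \tr\bigl(H(y)^{-1}H(b)\bigr)\ =\ \frac{\partial_b\det H}{\det H}.
$$
These vectors $b$ span $L$, so $g^2\det H$ is a non-zero constant on $L$. The
polynomial $\det H$ is thus the square of a rational function, and therefore
of a polynomial.
\end{proof}

For instance, the six points of the Veronese triangle lie on no conic. So $H$
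maps $L$ onto the symmetric $2\times2$-matrices, and $\det H$ is not a
square. The relation between $\det H$ and conics through a planar
configuration was found in \cite{forsgard}. We prove below the part that we
need.

\begin{proof}[Proof of the converse in Theorem \ref{second}]
By Proposition \ref{square} only $d=3$ remains, and then $\det H=\lambda^2$
for a linear form $\lambda$ on $L$. No line contains all points but one, say
$\alpha_j$, since then $x_j$ would vanish on $\nabla_A$ and $D_A$ would be a
monomial. It therefore suffices to show that $A$ lies on two parallel lines.
Each line then carries at least two points, so $A$ is an essential Cayley
configuration with $r=1$.

By Theorem \ref{main}, any four points of $A$ with no three collinear satisfy
a relation $p(\alpha_i-\alpha_j)=q(\alpha_k-\alpha_l)$ with $pq\neq0$. That
is, they lie on two parallel chords. This settles $s=4$, so let $s\geq5$.

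We claim that $H(y)$ has rank one for some real $y\in L$. If three points are
collinear, let $y$ be their relation. Then $H(y)$ kills the normal to their
line. Otherwise choose any five points. Their real relations form a plane,
and $\lambda$ is real or purely imaginary, so this plane contains a vector
$y\neq0$ with $\lambda(y)=0$. In both cases $H(y)$ is singular. If $H(y)$
were zero, then $\sum_jy_jC(\alpha_j)=0$ for every polynomial $C$ of degree
at most two. But each chosen point is missed by a pair of lines through the
other chosen points, so this would force $y=0$. The claim follows.

Rescale $y$ and choose real linear coordinates $\alpha_j=(\xi_j,\eta_j)$ in
which $H(y)=\diag(0,1)$. Since $\lambda(y)=0$, every $w\in L$ satisfies
$$
0\ =\ \det H(w+y)-\det H(w)\ =\ \sum_jw_j\,\xi_j^2 .
$$
Hence $\xi_j^2=c_0+c_1\xi_j+c_2\eta_j$ for all $j$, with real constants
$c_0,c_1,c_2$. If $c_2=0$, then $A$ lies on two parallel lines, as desired.

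If $c_2\neq0$, then $A$ lies on a parabola. No three points are collinear,
and we may assume $\xi_1<\cdots<\xi_s$. The chord through $\alpha_i$ and
$\alpha_j$ has slope $(\xi_i+\xi_j-c_1)/c_2$. The quadruples $\{1,2,3,4\}$
and $\{1,2,3,5\}$ each lie on two parallel chords, so
$\xi_1+\xi_4=\xi_2+\xi_3=\xi_1+\xi_5$. This is impossible.
\end{proof}

\section{Residues}

It remains to construct rational solutions for an essential Cayley
configuration (\ref{cayley}). As in \cite{global} and \cite[\S5]{rhf}, they
are sums of local residues. In \cite{rhf} the supports are first enlarged to
a common polytope, a denominator formula for toric residues is applied, and
the extra points are then deleted. We keep the given supports and find the
pole by interpolation.

Identify $x\in\C^s$ with the system of Laurent polynomials
$F_i=\sum_{a\in A_i}x_{ia}t^a$, $i=0,\dots,r$. All roots are taken in
$(\C^*)^r$. We use Rado's theorem \cite{rado}: if finitely many subspaces
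$V_i$ satisfy $\dim\sum_{i\in I}V_i\geq|I|$ for every set $I$ of indices,
then there are linearly independent vectors $v_i\in V_i$, one from each. The
following lemma is a form of the Cayley trick of \cite{gkzbook}.

\begin{lemma}\label{trick}
Every system $(F_0,\dots,F_r)$ with a common root lies in $\nabla_A$. Over
some dense Zariski open set $U$ of subsystems $(F_1,\dots,F_r)$, the roots
are simple and form a finite covering of positive degree.
\end{lemma}

\begin{proof}
Let $W$ be the linear space of systems vanishing at $t=\one$. As $x$ ranges
over $W$, the gradients $v_i=\sum_ax_{ia}a$ at $\one$ range independently
over the spaces $V_i$. By Rado's theorem, any $r$ of them are independent for
generic $x\in W$. Then $\sum_iz_iv_i=0$ with all $z_i\neq0$, which means that
$(z,\one)\cdot x\in L$. Hence $W\subset\nabla_A$, and the torus action gives
the first statement.

The pairs consisting of a subsystem and one of its roots form a vector bundle
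over $(\C^*)^r$. This is an irreducible variety of the same dimension as the
space of subsystems. We have just found a pair whose root is simple, and
there the projection to the space of subsystems is a local isomorphism. So
the projection is dominant and generically finite, and the image of the
non-simple roots is not Zariski dense. This gives the second statement.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{second}]
Let $J=\det(t_k\,\partial F_i/\partial t_k)_{1\leq i,k\leq r}$. For
$a\in\Z^r$ put
$$
R_a(x)\ =\ \sum_{\zeta}\frac{\zeta^a}{F_0(\zeta)\,J(\zeta)},
$$
where $\zeta$ runs over the roots of $F_1,\dots,F_r$. This is the trace of a
rational function under the covering of Lemma \ref{trick}, so it is rational
in $x$. By the same lemma it is regular on
$\Omega\setminus\nabla_A$, where $\Omega=\C^{A_0}\times U$.

Rescaling the $F_i$ and the $t_k$ shows that $R_a$ is $A$-homogeneous of
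degree $(-1,\dots,-1,-a)$. By Cauchy's formula, each summand is locally
$$
\frac1{(2\pi i)^r}\int_{\sigma}\frac{t^a}{F_0F_1\cdots F_r}\,
\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_r}{t_r},
$$
where the small cycle $\sigma=\{|F_1|=\cdots=|F_r|=\varepsilon\}$ around
$\zeta$ may be kept fixed as $x$ varies slightly. If
$Au=(n_0,\dots,n_r,\mu)$, then $\partial^u$ multiplies the integrand by
$t^\mu\prod_i(-1)^{n_i}n_i!\,F_i^{-n_i}$. So $R_a$ is $A$-hypergeometric.

Fix a subsystem in $U$ and one of its roots $\zeta_0$. Choose a Laurent
polynomial $\sum_ac_at^a$ which equals $J(\zeta_0)$ at $\zeta_0$ and vanishes
at the other roots. As a function of $F_0$ alone,
$$
\sum_ac_aR_a\ =\ \frac1{F_0(\zeta_0)},
$$
and this has a pole. Hence some $R_a$ is not regular on $\Omega$. An
irreducible factor of its denominator then defines a hypersurface which meets
$\Omega$, and which therefore lies in $\nabla_A$. Since $\nabla_A$ is
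irreducible and different from $\C^s$, that factor is $D_A$. By Lemma
\ref{tangent} it involves all $s\geq2$ variables, so, being irreducible, it
is not a monomial.
\end{proof}

\begin{remark}
Conjecture 1.4 of \cite{rhf} replaces the condition that $A$ be essential
Cayley by the condition that $D_A$ be a sparse resultant. Theorem
\ref{second} covers this version too. For an essential Cayley configuration,
Lemma \ref{trick} and the inclusion $L\subset W$ show that $D_A$ is the
resultant. Conversely, every non-monomial sparse resultant is the resultant
of an essential family \cite[Corollary 1.1]{newton}. Finally, a discriminant
$D\neq1$ determines its configuration up to affine isomorphism: by Lemma
\ref{tangent} and homogeneity, the values of
$(x_1\partial_1D,\dots,x_s\partial_sD)$ on $\nabla_A$ span $L$.
\end{remark}

To our knowledge, Conjecture \ref{conj} remains open for odd $d\geq5$ and
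$s-d\geq3$. We have used the recurrence (\ref{recurrence}) only along lines.
It would be interesting to know whether its restrictions to larger subspaces,
combined with Proposition \ref{square}, force a Cayley structure.

\end{document}
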